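\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\epsi}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tnorm}[1]{\vert\hspace*{-1pt}\vert\hspace*{-1pt}\vert#1\vert\hspace*{-1pt}\vert\hspace*{-1pt}\vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

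\title[Optimal Lipschitz metrics for the Hunter--Saxton equation]{Optimal and time-uniform Lipschitz metrics for the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the Lipschitz constant of the conservative Hunter--Saxton flow has to grow. Bressan, Holden and Raynaud obtained the bound $e^{Ct}$ for a metric $d_\D$. We show that $d_\D$ is complete and Lipschitz equivalent to a metric for which the constant is exactly $1+|t|+t^2/8$. We then construct a complete metric $d_*$, Lipschitz equivalent to $d_\D$ on bounded sets, such that any two solutions satisfy
$d_*(u(t),v(t))\le(1+\min\{|t|,1/\En\})^{3/2}d_*(u_0,v_0)$,
where $\En$ is the larger of their energies. This bound is uniform in time when $\En>0$, and it is optimal up to a constant factor. On the set of states with positive energy, a locally equivalent complete metric makes the flow a group of isometries.
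\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Hunter--Saxton equation
\begin{equation}\label{eq:hs}
u_t+uu_x=\frac14\Big(\int_{-\infty}^xu_x^2\,dx-\int_x^\infty u_x^2\,dx\Big),\qquad u|_{t=0}=u_0,
\end{equation}
describes orientation waves in a nematic liquid crystal \cite{HS}. Its solutions break in finite time, and the energy density $u_x^2\,dx$ may then concentrate on a null set. Weak continuations were constructed in \cite{HZ,ZZ,BC,BZZ}. A conservative solution retains the concentrated energy. Its state is a pair $a=(u,\mu)$, where $\mu$ is a finite measure with absolutely continuous part $u_x^2\,dx$, and the energy $\En(a)=\mu(\Real)$ is constant in time. We write $\D$ for the set of states and $T_t\colon\D\to\D$ for the flow. Conservative solutions are unique \cite{GH,GLW1}, and their large-time profile is known \cite{GLW2,GL}. A basic example is the solution with data $(0,\En\delta_0)$, which for $t>0$ is the kink
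\begin{equation}\label{eq:kink}
u(t,x)=\begin{cases}2x/t,&\abs{x}\le\En t^2/8,\\ \sgn(x)\,\En t/4,&\abs{x}>\En t^2/8.\end{cases}
\end{equation}

The flow is not continuous in the energy norm, so stability has to be measured with other distances. Bressan and Constantin \cite{BC} found one for dissipative solutions. For conservative solutions, Bressan, Holden and Raynaud \cite{BHR} constructed a metric $d_\D$ of Riemannian type on $\D$ and proved
\begin{equation}\label{eq:BHR}
d_\D(T_ta,T_tb)\le e^{Ct}d_\D(a,b).
\end{equation}
Further metrics, which also cover the two-component system, the half-line and partially dissipative solutions, appear in \cite{N,CCST,GN,GT1,GT2}. The estimates there also deteriorate as time grows. The slowest growth known to us is due to Carrillo, Grunert and Holden \cite{CGH}, who obtained the constant
\begin{equation*}
\lambda(t)=1+\abs{t}+\frac{t^2}8
\end{equation*}
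for a metric built on the Wasserstein distance. That metric is finite for energy measures with finite first moment, but not on all of $\D$. We know of no earlier Lipschitz estimate for general conservative solutions that is uniform in time, and of no lower bound on the growth rate.

To ask for the best growth rate, one has to fix a class of metrics, because a change of metric that only preserves the topology can alter the rate almost at will; see Remark \ref{rem:soft}. We call two metrics \emph{Lipschitz equivalent} on a set if their ratio lies between two positive constants there. Our reference is $d_\D$, with the norm specified in Section \ref{sub:riem}. The results are as follows.

First, we identify $d_\D$ up to constants. We define a metric $\rho$ on $\D$ by a single minimization over relabelings, with no paths involved, and show in Theorems \ref{th:rho} and \ref{th:equiv} that
\begin{equation}\label{eq:main1}
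\tfrac16\rho\le d_\D\le20\rho,\qquad \rho(T_ta,T_tb)\le\lambda(t)\rho(a,b).
\end{equation}
Thus \eqref{eq:BHR} holds with $120\lambda(t)$ in place of $e^{Ct}$, and the constant of \cite{CGH} is reached without a moment condition.

Second, we go below quadratic growth. Our main result, Theorem \ref{th:main}, gives a metric $d_*$ on $\D$ that is Lipschitz equivalent to $d_\D$ on every $d_\D$-bounded set and satisfies
\begin{equation}\label{eq:main2}
d_*(T_ta,T_tb)\le\Big(1+\min\Big\{\abs t,\frac1{\max\{\En(a),\En(b)\}}\Big\}\Big)^{3/2}d_*(a,b)
\end{equation}
for all $a,b\in\D$ and $t\in\Real$. The factor is bounded in time unless both solutions are constants, in which case they do not move. If the constants are removed from $\D$, one can even have $C=0$ and equality in \eqref{eq:BHR}, for a metric that is locally Lipschitz equivalent to $d_\D$; see Theorem \ref{th:iso}.

Third, these rates are optimal; see Theorem \ref{th:opt}. The Lipschitz constant of $T_t$ for $\rho$ equals $\lambda(t)$. No metric on $\D$ that is Lipschitz equivalent to $d_\D$ near the zero solution can improve \eqref{eq:main2} by more than a constant factor.

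The exponent $3/2$ can be guessed from \eqref{eq:kink}. For small energies the metric $d_\D$ measures differences of $\sqrt\En$. A perturbation of size $\eta$ therefore changes the energy by about $\sqrt\En\,\eta$, and it moves the edge of the kink by about $\sqrt\En\,t^2\eta$. The amplitude is $\En t/4$, so the solution leaves any given bounded set after a time of order $1/\En$. Until then the amplification is at most of order $\sqrt\En\,t^2\lesssim\min\{t,1/\En\}^{3/2}$. Afterwards $d_*$ measures displacements relative to the size of the solution.

The Lagrangian framework is that of \cite{BHR,HR}, and minimization over relabelings is used in \cite{GHR,N}. As pointed out in \cite{BHR}, minimizing a Sobolev norm in this way violates the triangle inequality. We avoid this by comparing square roots of the derivatives. That device comes from shape analysis \cite{YMSM,SKJJ,Br} and from the geometric theory of \eqref{eq:hs} \cite{L,BBM}. In the construction of $d_*$ we take weighted suprema along orbits, as in the classical renorming of linear semigroups \cite{P}.

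In Section \ref{sec:top} we show that all these metrics are complete. Convergence in any of them means uniform convergence of $u$ together with narrow convergence of $\mu$.

\section{The flow in Lagrangian coordinates}

\subsection{Functional setting}

Let $E$ be the space of $f\in L^\infty(\Real)$ with $f'\in L^2(\Real)$, normed by $\norm f_E=\norm f_{L^\infty}+\norm{f'}_{L^2}$. It is a Banach algebra, and mollifications of $f\in E$ converge to $f$ in $E$.

\begin{definition}
We denote by $\D$ the set of pairs $a=(u,\mu)$ where $u\in E$ and $\mu$ is a finite nonnegative Radon measure with absolutely continuous part $u_x^2\,dx$. We put $N(a)=\norm u_{L^\infty}$, $\En(a)=\mu(\Real)$ and, for $R>0$,
\begin{equation*}
\D_R=\{a\in\D\mid N(a)\le R,\ \En(a)\le R\}.
\end{equation*}
When two states $a,b$ are given, $\En_-$ and $\En_+$ are the smaller and the larger of their energies.
\end{definition}

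We regard a Lagrangian triple $X=(y,U,H)$ as the symmetric matrix
\begin{equation*}
X=\begin{pmatrix}y&U\\U&H\end{pmatrix},\qquad\abs X^2=y^2+2U^2+H^2.
\end{equation*}
Every symmetric $2\times2$ matrix $A$ satisfies $\abs{\tr A}\le\sqrt2\abs A$. If $A$ is positive semidefinite, written $A\ge0$, then $\abs A\le\tr A$. Let $B$ be the space of symmetric matrices with entries in $E$, with $\norm V_B=\norm V_{L^\infty}+\norm{V_\xi}_{L^2}$. Let $B^2$ be the subspace where $V_{\xi\xi}\in L^2$, with norm $\norm V_B+\norm{V_{\xi\xi}}_{L^2}$. We set $X_*=(\id,0,0)$.

\begin{definition}
The set $\G$ consists of all $X$ such that $X-X_*\in W^{1,\infty}(\Real)$, $H(-\infty)=0$, and, for some $c>0$,
\begin{equation*}
X_\xi\ge0,\qquad\tr X_\xi\ge c\qquad\text{almost everywhere.}
\end{equation*}
The set $\F$ consists of all $X\in\G$ with $\det X_\xi=0$ almost everywhere. The subsets $\G_0\subset\G$ and $\F_0\subset\F$ are defined by $\tr X=y+H=\id$.
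\end{definition}

The sets $\G$ and $\G_0$ are convex. On $\G_0$ we have $\abs{X_\xi}\le1$ and
\begin{equation}\label{eq:sphere}
\abs{X_\xi-X_{*,\xi}}^2=2H_\xi^2+2U_\xi^2\le2H_\xi,\qquad\text{with equality on }\F_0.
\end{equation}
Hence $\G_0\subset X_*+B$. For $X\in\F$ we can write $X_\xi=qq^T$, where the vector $q(\xi)=(q_1,q_2)$ is unique up to sign. Thus $y_\xi=q_1^2$, $U_\xi=q_1q_2$ and $H_\xi=q_2^2$. We also use the centered energy
\begin{equation}\label{eq:K}
K(\xi)=2H(\xi)-H(\infty)=\int_\Real\sgn(\xi-\xi')H_\xi(\xi')\,d\xi',
\end{equation}
from which $H$ is recovered as $H=\frac12(K+K(\infty))$.

\subsection{Relabeling and time evolution}

Let $G$ be the group of increasing bi-Lipschitz bijections $f$ of $\Real$ with $f-\id$ bounded. It acts on $\G$ and $\F$ by $X\mapsto X\circ f$. Each orbit meets $\G_0$ in exactly one point, namely $\Pi(X)=X\circ(\tr X)^{-1}$. For $X\in\F$, define $M(X)=(u,\mu)$ by
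\begin{equation*}
u\circ y=U,\qquad\mu=y_\#(H_\xi\,d\xi).
\end{equation*}
Then $M(X\circ f)=M(X)$. For $(u,\mu)\in\D$, define $L(u,\mu)=(y,U,H)$ by
\begin{equation}\label{eq:L}
y(\xi)=\sup\{x\mid x+\mu((-\infty,x))<\xi\},\qquad U=u\circ y,\qquad H=\id-y.
\end{equation}
We use the following known fact: \emph{$L$ is a bijection from $\D$ onto $\F_0$ with inverse $M|_{\F_0}$}; see \cite[Section 2]{BHR} and \cite[Section 2]{N}. We say that $X\in\F$ \emph{represents} $a$ if $M(X)=a$. The representatives of $a$ are the maps $L(a)\circ f$ with $f\in G$, and they satisfy
\begin{equation}\label{eq:NE}
\norm U_{L^\infty}=N(a),\qquad\norm K_{L^\infty}=\pm K(\pm\infty)=\norm{q_2}_{L^2}^2=\En(a).
\end{equation}

In these variables \eqref{eq:hs} becomes $y_t=U$, $U_t=K/4$, $H_t=0$. The solution operator $S_t$ is given by
\begin{equation}\label{eq:flow}
\begin{aligned}
y(t)&=y+tU+\tfrac{t^2}8K,& U(t)&=U+\tfrac t4K,\\
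K(t)&=K,& q(t)&=\big(q_1+\tfrac t2q_2,\ q_2\big).
\end{aligned}
\end{equation}
The maps $S_t$, $t\in\Real$, form a group on $\F$ that commutes with relabeling. The conservative flow of \cite{BHR} is $T_t=MS_tL$. It is a group on $\D$, and $S_tX$ represents $T_ta$ whenever $X$ represents $a$. By \eqref{eq:NE} and \eqref{eq:flow},
\begin{equation}\label{eq:escape}
\En(T_ta)=\En(a),\qquad\big|N(T_ta)-\tfrac14\abs t\En(a)\big|\le N(a).
\end{equation}

\subsection{The Riemannian metric}\label{sub:riem}

We recall the construction in \cite[Section 3]{BHR}. For $X\in\G_0\cap(X_*+B^2)$ and $V\in B$, let
\begin{equation*}
\tnorm V_X=\inf_{g\in E}\norm{V-gX_\xi}_B.
\end{equation*}
A path $X\colon[0,1]\to\G_0\cap(X_*+B^2)$ is \emph{admissible} if it is continuous in $B^2$ and piecewise $C^1$ in $B$. One sets
\begin{equation*}
d(X_0,X_1)=\inf\int_0^1\tnorm{X_s(s)}_{X(s)}\,ds,
\end{equation*}
where the infimum runs over the admissible paths from $X_0$ to $X_1$. Straight lines give $d(X_0,X_1)\le\norm{X_0-X_1}_B$.

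Let $\G_0^\infty$ be the set of $X\in\G_0$ such that all derivatives of $X-X_*$ of positive order lie in $L^2$. Convolution with an even mollifier shows that $\G_0^\infty$ is dense in $\G_0$ for the $B$-norm. Thus $d$ extends to $\G_0$ by continuity, and one defines $d_\D(a,b)=d(L(a),L(b))$.

\begin{remark}
Two norms occur in \cite{BHR}. The norm of $E$ is used there to estimate relabelings and to describe the topology. An auxiliary Hilbert norm, modeled on $H^1(\Real)\times\Real^2$, is used to realize the infimum over $g$ as an orthogonal projection. The latter is not finite on all of $L(\D)$, as $u=\sin\log(1+x^2)$ shows. We therefore always understand $d_\D$ with the norm of $E$, which is also the norm used in \cite{N,CGH}. The choice of a norm on the three components affects $d_\D$ only by a bounded factor. Our statements that compare other metrics with $\rho$ do not depend on these conventions.
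\end{remark}

\section{A Fr\'echet--Hellinger metric}

For a nonzero matrix $A\ge0$, and for matrices of rank one, respectively, we define
\begin{equation*}
\Phi(A)=\frac A{\sqrt{\tr A}},\qquad\beta(qq^T,\bar q\bar q^T)=\min\{\abs{q-\bar q},\abs{q+\bar q}\}.
\end{equation*}
The function $\beta$ is the quotient metric on $\Real^2/\{\pm1\}$. Both $\Phi$ and $\beta$ are homogeneous of degree $1/2$.

\begin{lemma}\label{lem:matrix}
For nonzero $A,\bar A\ge0$ we have
\begin{align}
\abs{\Phi(A)-\Phi(\bar A)}&\le\frac{1+2^{-1/2}}{\sqrt{\min\{\tr A,\tr\bar A\}}}\abs{A-\bar A},\label{eq:m1}\\
\abs{A-\bar A}&\le\big(\sqrt{2\tr A}+\sqrt{\tr\bar A}\big)\abs{\Phi(A)-\Phi(\bar A)}.\label{eq:m2}
\end{align}
If both matrices have rank one, then
\begin{equation}\label{eq:m3}
\beta(A,\bar A)\le\abs{\Phi(A)-\Phi(\bar A)}\le\sqrt2\,\beta(A,\bar A).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\Phi$ at $A$ in the direction $W$ equals
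\begin{equation*}
\frac1{\sqrt{\tr A}}\Big(W-\frac{\tr W}{2\tr A}A\Big).
\end{equation*}
Its norm is at most $(1+2^{-1/2})\abs W/\sqrt{\tr A}$. Integration along the segment from $A$ to $\bar A$ gives \eqref{eq:m1}.

Put $r=\sqrt{\tr A}=\tr\Phi(A)$ and define $\bar r$ likewise. Then
\begin{equation*}
A-\bar A=(r-\bar r)\Phi(A)+\bar r\big(\Phi(A)-\Phi(\bar A)\big).
\end{equation*}
Since $\abs{\Phi(A)}\le r$ and $\abs{r-\bar r}\le\sqrt2\abs{\Phi(A)-\Phi(\bar A)}$, we obtain \eqref{eq:m2}.

In the rank one case, let $c=\abs{q\cdot\bar q}/(r\bar r)\in[0,1]$. Then
\begin{equation*}
\beta^2=(r-\bar r)^2+2r\bar r(1-c),\qquad\abs{\Phi(A)-\Phi(\bar A)}^2=(r-\bar r)^2+2r\bar r(1-c^2),
\end{equation*}
and \eqref{eq:m3} follows from $1-c\le1-c^2\le2(1-c)$.
\end{proof}

\begin{definition}\label{def:rho}
For $X,\bar X\in\F$, let
\begin{equation*}
\Delta(X,\bar X)=\max\big\{\norm{y-\bar y}_{L^\infty},\norm{U-\bar U}_{L^\infty},\norm{K-\bar K}_{L^\infty},\norm{\beta(X_\xi,\bar X_\xi)}_{L^2}\big\}.
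\end{equation*}
For $a,b\in\D$, let
\begin{equation*}
\rho(a,b)=\inf_{f\in G}\Delta(L(a),L(b)\circ f).
\end{equation*}
\end{definition}

Admissible paths leave $\F_0$, so we need a companion of $\rho$ on the larger set $\G$. For $X,\bar X\in\G$, let
\begin{align*}
\hat\Delta(X,\bar X)&=\norm{X-\bar X}_{L^\infty}+\norm{\Phi(X_\xi)-\Phi(\bar X_\xi)}_{L^2},\\
\hat\rho(X,\bar X)&=\inf_{f\in G}\hat\Delta(X,\bar X\circ f).
\end{align*}

The functions $\Delta$ and $\hat\Delta$ take values in $[0,\infty]$, are symmetric, and satisfy the triangle inequality. They do not change when both arguments are relabeled by the same $f$. Indeed, by homogeneity the function inside the $L^2$-norm is composed with $f$ and multiplied by $\sqrt{f'}$. Consequently $\rho(a,b)$ is the infimum of $\Delta(X,\bar X)$ over all representatives of $a$ and $b$, and one of the two representatives may be prescribed. It follows that $\rho$ is symmetric and satisfies the triangle inequality. The same holds for $\hat\rho$, which depends only on the orbits of its arguments.

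\begin{lemma}\label{lem:basic}
For $X,\bar X\in\G_0$ and $a,b\in\D$ we have
\begin{gather}
\tfrac13\norm{X-\bar X}_{L^\infty}\le\hat\rho(X,\bar X)\le\norm{X-\bar X}_B,\label{eq:b1}\\
\tfrac13\rho(a,b)\le\hat\rho(L(a),L(b))\le4\rho(a,b).\label{eq:b2}
\end{gather}
In particular, $\rho$ is a metric on $\D$. The functions $N$ and $\En$ are $1$-Lipschitz for $\rho$. Each $\D_R$ is $\rho$-bounded, each $\rho$-bounded set lies in some $\D_R$, and the sets $\D_R$ form a neighborhood basis of the zero state.
\end{lemma}

\begin{proof}
On $\G_0$ we have $\Phi(X_\xi)=X_\xi$, so $f=\id$ gives the upper bound in \eqref{eq:b1}. For any $f\in G$ we have $f-\id=\tr(\bar X\circ f-X)$. As $\bar X$ is $1$-Lipschitz,
\begin{equation*}
\norm{X-\bar X}_{L^\infty}\le\norm{X-\bar X\circ f}_{L^\infty}+\norm{f-\id}_{L^\infty}\le(1+\sqrt2)\norm{X-\bar X\circ f}_{L^\infty},
\end{equation*}
which gives the lower bound.

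By \eqref{eq:K}, $\norm{H-\bar H}_{L^\infty}\le\norm{K-\bar K}_{L^\infty}\le3\norm{H-\bar H}_{L^\infty}$. Together with \eqref{eq:m3} this yields $\frac13\Delta\le\hat\Delta\le(2+\sqrt2)\Delta$ on $\F$, and hence \eqref{eq:b2}.

The Lipschitz property of $N$ and $\En$ follows from \eqref{eq:NE}. Finally, we compare $L(a)$ with $X_*=L(0)$ and use \eqref{eq:sphere} and \eqref{eq:m3} to get
\begin{equation*}
\max\{N(a),\En(a)\}\le\rho(a,0)\le\max\big\{N(a),\En(a),\sqrt{2\En(a)}\big\}.
\end{equation*}
This proves the statements about $\D_R$.
\end{proof}

\begin{theorem}\label{th:rho}
For all $a,b\in\D$ and $t\in\Real$,
\begin{equation}\label{eq:rholip}
\rho(T_ta,T_tb)\le\Big(1+\abs t+\frac{t^2}8\min\big\{1,2\sqrt{\En_+}\big\}\Big)\rho(a,b)\le\lambda(t)\rho(a,b).
\end{equation}
Moreover,
\begin{equation}\label{eq:Nlip}
\abs{N(T_ta)-N(T_tb)}\le(1+\abs t)\rho(a,b).
\end{equation}
\end{theorem}

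\begin{proof}
Let $X,\bar X$ represent $a,b$, and put $\Delta=\Delta(X,\bar X)$. Since $\big||q_2|-|\bar q_2|\big|\le\beta(X_\xi,\bar X_\xi)$, the Cauchy--Schwarz inequality and \eqref{eq:K} give
\begin{equation}\label{eq:L1}
\norm{K-\bar K}_{L^\infty}\le\norm{H_\xi-\bar H_\xi}_{L^1}=\norm{q_2^2-\bar q_2^2}_{L^1}\le2\sqrt{\En_+}\,\Delta.
\end{equation}
Thus $\norm{K-\bar K}_{L^\infty}\le\gamma\Delta$ with $\gamma=\min\{1,2\sqrt{\En_+}\}$. The map $q\mapsto q(t)$ in \eqref{eq:flow} is linear, with norm at most $1+\abs t/2$. Hence the four terms in $\Delta(S_tX,S_t\bar X)$ are bounded, in order, by
\begin{equation*}
\big(1+\abs t+\tfrac18\gamma t^2\big)\Delta,\qquad\big(1+\tfrac14\abs t\big)\Delta,\qquad\Delta,\qquad\big(1+\tfrac12\abs t\big)\Delta.
\end{equation*}
Taking the infimum over representatives gives \eqref{eq:rholip}. The second of the four bounds gives \eqref{eq:Nlip}.
\end{proof}

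\begin{theorem}\label{th:equiv}
On $\G_0$ we have $\frac12\hat\rho\le d\le5\hat\rho$. Consequently $\frac16\rho\le d_\D\le20\rho$ on $\D$, and
\begin{equation*}
d_\D(T_ta,T_tb)\le120\,\lambda(t)\,d_\D(a,b)\qquad\text{for all }a,b\in\D,\ t\in\Real.
\end{equation*}
\end{theorem}

\begin{proof}
The last two assertions follow from the first by \eqref{eq:b2} and \eqref{eq:rholip}. Both $d$ and $\hat\rho$ are continuous for the $B$-norm, so it suffices to consider $X_0,X_1\in\G_0^\infty$. We shall use that
\begin{equation}\label{eq:comp}
\phi\circ f_n\to\phi\circ f\quad\text{in }L^2\qquad\text{for every }\phi\in L^2,
\end{equation}
whenever $f_n,f\in G$, $f_n\to f$ uniformly and $f_n'\ge c>0$. This is clear for continuous $\phi$ with compact support, and follows in general because the composition operators are uniformly bounded on $L^2$.

\emph{Step 1: $\hat\rho\le2d$.} Let $X(s)$ be an admissible path from $X_0$ to $X_1$. By \eqref{eq:b1}, the function $\psi(s)=\hat\rho(X_0,X(s))$ is Lipschitz. Fix a point $s$ where both $\psi$ and the path are differentiable, and write $X=X(s)$. Let $g\in E$ have a bounded derivative. For small $h>0$ the function $f_h=\id+hg$ belongs to $G$, and
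\begin{equation*}
X\circ f_h-X-hgX_\xi=hgQ_h,\qquad Q_h=\int_0^1(X_\xi\circ f_{\theta h}-X_\xi)\,d\theta.
\end{equation*}
As $h\to0$ we have $Q_h\to0$ uniformly, because $X_\xi$ is uniformly continuous. Also
\begin{equation*}
Q_{h,\xi}=\int_0^1\big((1+\theta hg')X_{\xi\xi}\circ f_{\theta h}-X_{\xi\xi}\big)\,d\theta\to0\quad\text{in }L^2
\end{equation*}
by \eqref{eq:comp}. Since $E$ is a Banach algebra, it follows that
\begin{equation*}
\norm{X(s+h)-X\circ f_h}_B=h\norm{X_s-gX_\xi}_B+o(h).
\end{equation*}
The $\xi$-derivatives of $X(s+h)$ and $X\circ f_h$ have traces $1$ and $1+hg'$. Thus \eqref{eq:m1} gives, for small $h$,
\begin{equation*}
\psi(s+h)-\psi(s)\le\hat\Delta(X(s+h),X\circ f_h)\le2\norm{X(s+h)-X\circ f_h}_B.
\end{equation*}
Hence $\psi'(s)\le2\norm{X_s-gX_\xi}_B$. The functions $g$ under consideration are dense in $E$, so $\psi'(s)\le2\tnorm{X_s}_X$. We integrate in $s$ and take the infimum over paths.

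\emph{Step 2: reduction to smooth relabelings.} It remains to prove that
\begin{equation}\label{eq:goal}
d(X_0,X_1)\le5\hat\Delta(X_0,X_1\circ f)
\end{equation}
for every $f\in G$ for which the right-hand side is finite. Put
\begin{equation*}
\Psi=\Phi((X_1\circ f)_\xi)-\Phi(X_{0,\xi})\in L^2.
\end{equation*}
Then $\tr\Psi=\sqrt{f'}-1$, so $f-\id\in E$. The mollifications $f_n$ of $f$ belong to $G$, their derivatives have a common positive lower bound, and $f_n-f\to0$ in $E$. Hence $X_1\circ f_n\to X_1\circ f$ uniformly. Moreover,
\begin{equation*}
(X_1\circ f_n-X_1\circ f)_\xi=(f_n'-f')X_{1,\xi}\circ f_n+f'(X_{1,\xi}\circ f_n-X_{1,\xi}\circ f)
\end{equation*}
tends to zero in $L^2$, by \eqref{eq:comp} applied to $X_{1,\xi}-X_{*,\xi}$. By \eqref{eq:m1}, $\hat\Delta(X_1\circ f_n,X_1\circ f)\to0$. We may therefore assume that all derivatives of $f-\id$ of positive order lie in $L^2$.

\emph{Step 3: an admissible path.} Define
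\begin{equation*}
Y(s)=(1-s)X_0+sX_1\circ f,\qquad k(s)=\tr Y(s)=(1-s)\id+sf,
\end{equation*}
and $Z(s)=Y(s)\circ k(s)^{-1}$, where composition and inversion refer to the variable $\xi$. Then $Z$ is a path in $\G_0$ from $X_0$ to $X_1$.

To see that it is admissible, let $\A$ be the algebra of smooth functions $W$ on $[0,1]\times\Real$ such that every $\partial_s^i\partial_\xi^jW$ is bounded and, when $j\ge1$, is bounded in $L^2(d\xi)$ uniformly in $s$. This algebra is closed under differentiation. It contains $f-\id$, $1/k_\xi$, and the entries of
\begin{equation*}
Y-X_*\circ k=(1-s)(X_0-X_*)+s(X_1-X_*)\circ f.
\end{equation*}
For $W\in\A$ we have
\begin{equation*}
\partial_\xi(W\circ k^{-1})=\frac{W_\xi}{k_\xi}\circ k^{-1},\qquad
\partial_s(W\circ k^{-1})=\Big(W_s-(f-\id)\frac{W_\xi}{k_\xi}\Big)\circ k^{-1}.
\end{equation*}
Both right-hand sides have the form $\tilde W\circ k^{-1}$ with $\tilde W\in\A$, and the first is bounded in $L^2(d\xi)$. By induction on the order of the derivative, $W\circ k^{-1}\in\A$. In particular the entries of $Z-X_*$ lie in $\A$, and Taylor's formula in $s$ shows that $Z$ is of class $C^1$ in $B^2$.

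\emph{Step 4: its length.} Let $V=X_1\circ f-X_0$. Differentiating $Y=Z\circ k$ in $s$, we find
\begin{equation*}
Z_s-gZ_\xi=V\circ k^{-1},\qquad\text{where }g=(\id-f)\circ k^{-1}\in E.
\end{equation*}
A change of variables then gives
\begin{equation*}
\tnorm{Z_s}_Z\le\norm V_{L^\infty}+\big\|V_\xi/\sqrt{k_\xi}\big\|_{L^2}.
\end{equation*}
By \eqref{eq:m2}, $\abs{V_\xi}\le(\sqrt2+\sqrt{f'})\abs\Psi$. Since $k_\xi\ge\max\{1-s,sf'\}$,
\begin{equation*}
\frac{\abs{V_\xi}}{\sqrt{k_\xi}}\le\Big(\sqrt{\frac2{1-s}}+\frac1{\sqrt s}\Big)\abs\Psi.
\end{equation*}
The factor in parentheses has integral $2\sqrt2+2<5$ over $[0,1]$. This proves \eqref{eq:goal}.
\end{proof}

From now on, $\rho$ and $d_\D$ are interchangeable in every statement about Lipschitz equivalence, bounded sets, convergence or completeness.

\section{Lipschitz stability uniformly in time}

\subsection{A metric on the whole space}

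For $t\in\Real$ and $\epsi\ge0$, with $1/0=\infty$, we write
\begin{equation*}
\Lambda(t,\epsi)=\big(1+\min\{\abs t,1/\epsi\}\big)^{3/2}.
\end{equation*}
We need to multiply a metric by a weight without losing the triangle inequality. The following form of the usual cone construction does this.

\begin{lemma}\label{lem:cone}
Let $r\le1$ be a pseudometric on a set, and let $w\ge0$ be a function on that set. Then
\begin{equation*}
r_w(a,b)=\abs{w(a)-w(b)}+\min\{w(a),w(b)\}\,r(a,b)
\end{equation*}
is a pseudometric, and $r_w(a,b)\ge\max\{w(a),w(b)\}\,r(a,b)$.
\end{lemma}

\begin{proof}
For $z>0$, let $r^z(a,b)$ equal $r(a,b)$, $1$ or $0$ according as two, one or none of the numbers $w(a),w(b)$ exceed $z$. Each $r^z$ is a pseudometric because $r\le1$, and $r_w=\int_0^\infty r^z\,dz$. The inequality also follows from $r\le1$.
\end{proof}

We apply this on $\D$ with $r=\min\{\rho,1\}$ and $w=(1+N)^{-2}$. With $\ell=\log(1+N)$, we define the metric
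\begin{equation}\label{eq:sigma}
\sigma(a,b)=\min\big\{1,\ \abs{\ell(a)-\ell(b)}+r_w(a,b)\big\}.
\end{equation}
The weight $w$ compensates for the spreading of the solution. The term with $\ell$ will make the metric complete.

\begin{lemma}\label{lem:sigma}
For every $R>0$ there is a constant $C_R$ such that, for all $a,b\in\D_R$ and $s\in\Real$,
\begin{equation*}
\rho(a,b)\le C_R\,\sigma(a,b),\qquad\sigma(T_sa,T_sb)\le C_R\,\Lambda(s,\En_-)\,\rho(a,b).
\end{equation*}
\end{lemma}

\begin{proof}
On $\D_R$ we have $\sigma\ge(1+R)^{-2}\min\{\rho,1\}$, and $\rho$ is bounded there. This gives the first inequality.

By \eqref{eq:escape}, every $a\in\D_R$ satisfies
\begin{equation}\label{eq:low}
1+\abs s\En(a)\le1+4R+4N(T_sa)\le4(1+R)\big(1+N(T_sa)\big).
\end{equation}
Let $\theta=\min\{\abs s,1/\En_-\}$, so that $\abs s/(1+\abs s\En_\pm)\le\theta$. From \eqref{eq:Nlip} and \eqref{eq:low} we get
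\begin{equation*}
\abs{\ell(T_sa)-\ell(T_sb)}\le4(1+R)\frac{1+\abs s}{1+\abs s\En_-}\rho(a,b)\le4(1+R)(1+\theta)\rho(a,b).
\end{equation*}
Since $w=e^{-2\ell}$ and $\ell\ge0$, the difference $\abs{w(T_sa)-w(T_sb)}$ is at most twice as large. For the remaining term we use \eqref{eq:rholip}, and we apply \eqref{eq:low} to the state with the larger energy:
\begin{equation*}
\min\{w(T_sa),w(T_sb)\}\,\rho(T_sa,T_sb)\le16(1+R)^2\,\frac{1+\abs s+\sqrt{\En_+}\,s^2}{(1+\abs s\En_+)^2}\,\rho(a,b).
\end{equation*}
The fraction is at most $1+\theta+\theta^{3/2}$, because
\begin{equation*}
\frac{\sqrt{\En_+}\,s^2}{(1+\abs s\En_+)^2}=\Big(\frac{\abs s}{1+\abs s\En_+}\Big)^{3/2}\Big(\frac{\abs s\En_+}{1+\abs s\En_+}\Big)^{1/2}\le\theta^{3/2}.
\end{equation*}
Adding the three estimates proves the second inequality.
\end{proof}

\begin{definition}
For $a,b\in\D$, let
\begin{equation*}
p(a,b)=\sup_{s\in\Real}\sigma(T_sa,T_sb),\qquad\tilde p(a,b)=\sup_{s\in\Real}\frac{\sigma(T_sa,T_sb)}{(1+\abs s)^{3/2}}.
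\end{equation*}
Let $p_v$ be the pseudometric given by Lemma \ref{lem:cone} for $p$ and the weight $v=(\En/(1+\En))^{3/2}$. We define
\begin{equation*}
d_*(a,b)=\max\{\tilde p(a,b),\,p_v(a,b)\}.
\end{equation*}
\end{definition}

\begin{theorem}\label{th:main}
The function $d_*$ is a metric on $\D$. It is Lipschitz equivalent to $\rho$ and to $d_\D$ on every $\D_R$. For all $a,b\in\D$ and $t\in\Real$,
\begin{equation}\label{eq:main}
d_*(T_ta,T_tb)\le\big(1+\min\{\abs t,1/\En_+\}\big)^{3/2}\,d_*(a,b).
\end{equation}
\end{theorem}

\begin{proof}
Both $p$ and $\tilde p$ are pseudometrics bounded by $1$, and $d_*\ge\tilde p\ge\sigma$. Hence $d_*$ is a metric, and $\rho\le C_Rd_*$ on $\D_R$.

Conversely, let $a,b\in\D_R$. Lemma \ref{lem:sigma} gives $\tilde p(a,b)\le C_R\rho(a,b)$. It also gives
\begin{equation*}
\min\{v(a),v(b)\}\,p(a,b)\le C_R\rho(a,b),
\end{equation*}
since the minimum equals $(1+1/\En_-)^{-3/2}$ when $\En_->0$ and vanishes otherwise. Finally, $\abs{v(a)-v(b)}\le\frac32\abs{\En(a)-\En(b)}\le\frac32\rho(a,b)$. Thus $d_*\le(C_R+\frac32)\rho$ on $\D_R$.

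We turn to \eqref{eq:main}. Since $T_t$ is a group that preserves the energy, $p_v(T_ta,T_tb)=p_v(a,b)$. From $1+\abs{s+t}\le(1+\abs s)(1+\abs t)$ we get
\begin{equation*}
\tilde p(T_ta,T_tb)\le(1+\abs t)^{3/2}\tilde p(a,b).
\end{equation*}
If $\En_+>0$, then Lemma \ref{lem:cone} yields in addition
\begin{equation*}
\tilde p(T_ta,T_tb)\le p(a,b)\le\frac{p_v(a,b)}{\max\{v(a),v(b)\}}=(1+1/\En_+)^{3/2}p_v(a,b).
\end{equation*}
These three relations imply \eqref{eq:main}.
\end{proof}

\subsection{An invariant metric for positive energy}

Let $\D^+=\{a\in\D\mid\En(a)>0\}$. Its complement in $\D$ consists of the constant solutions. We write $\D_R^+=\{a\in\D_R\mid\En(a)\ge1/R\}$. For $a\in\D^+$ with representative $X$, we define
\begin{equation*}
\tau(a)=\frac{12}{\En(a)^3}\int_\Real UKH_\xi\,d\xi.
\end{equation*}
The integral does not depend on the representative. Since $K_\xi=2H_\xi$, we have $\int K^2H_\xi\,d\xi=\En^3/3$, and \eqref{eq:flow} gives
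\begin{equation}\label{eq:clock}
\tau(T_ta)=\tau(a)+t.
\end{equation}
Hence $\pi(a)=T_{-\tau(a)}a$ is constant along orbits.

\begin{theorem}\label{th:iso}
The formula
\begin{equation*}
d_+(a,b)=\rho(\pi(a),\pi(b))+\abs{\tau(a)-\tau(b)}+\Big|\frac1{\En(a)}-\frac1{\En(b)}\Big|
\end{equation*}
defines a metric on $\D^+$. It is Lipschitz equivalent to $\rho$ and to $d_\D$ on every $\D_R^+$, and
\begin{equation*}
d_+(T_ta,T_tb)=d_+(a,b)\qquad\text{for all }a,b\in\D^+,\ t\in\Real.
\end{equation*}
\end{theorem}

\begin{proof}
The function $d_+$ separates points because $a=T_{\tau(a)}\pi(a)$, and it is invariant by \eqref{eq:clock}. Comparing $S_hX$ with $X$, we find
\begin{equation*}
\rho(T_ha,a)\le\max\big\{\abs hN(a)+\tfrac18h^2\En(a),\ \tfrac14\abs h\En(a),\ \tfrac12\abs h\sqrt{\En(a)}\big\}.
\end{equation*}
Together with \eqref{eq:escape} and \eqref{eq:rholip}, this shows that
\begin{equation}\label{eq:joint}
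\rho(T_sa,T_{s'}b)\le C\big(\rho(a,b)+\abs{s-s'}\big)
\end{equation}
when $a,b$ range over a bounded set and $s,s'$ over a bounded interval.

By \eqref{eq:NE} and \eqref{eq:L1}, the integral in the definition of $\tau$ is $\rho$-Lipschitz on $\D_R$. Hence $\tau$ and $1/\En$ are bounded and $\rho$-Lipschitz on $\D_R^+$, and $\pi(\D_R^+)$ is bounded. Now \eqref{eq:joint} with $s=-\tau(a)$ and $s'=-\tau(b)$ gives $d_+\le C\rho$ on $\D_R^+$. Applied to $\pi(a),\pi(b)$ with $s=\tau(a)$ and $s'=\tau(b)$, it gives $\rho\le Cd_+$ there.
\end{proof}

\section{Optimality of the Lipschitz constants}

The lower bounds come from one family of solutions. The data consist of an atom of energy next to a ramp that collapses to a point at time $t$. Adding mass to the atom displaces the point of collapse, and no relabeling can hide this displacement.

\begin{lemma}\label{lem:example}
Let $t\ne0$ and $m>0$. There are states $a_\eta\in\D$, $\eta\ge0$, such that
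\begin{gather}
\En(a_\eta)=2m+\eta,\qquad\max\{N(a_\eta),N(T_ta_\eta)\}\le m\abs t+\eta(1+\abs t),\label{eq:e1}\\
\rho(a_\eta,a_0)\le\eta\max\Big\{1,\frac1{2\sqrt m}\Big\},\label{eq:e2}
\end{gather}
and, for all sufficiently small $\eta>0$,
\begin{equation}\label{eq:e3}
\rho(T_ta_\eta,T_ta_0)\ge\lambda(t)\eta.
\end{equation}
\end{lemma}

\begin{proof}
Define $X^\eta\in\F$ by $y^\eta(0)=\eta$, $U^\eta(0)=\eta\sgn t$, $H^\eta(-\infty)=0$ and $X^\eta_\xi=q^\eta(q^\eta)^T$, where
\begin{equation*}
q^\eta(\xi)=\begin{cases}\sqrt{m+\eta}\,(0,1),&-1<\xi<0,\\ \sqrt m\,(-t/2,1),&0<\xi<1,\\(1,0),&\abs\xi>1.\end{cases}
\end{equation*}
Let $a_\eta=M(X^\eta)$. Its energy is $2m+\eta$, and $N(a_\eta)\le\eta+m\abs t/2$. Hence \eqref{eq:e1} follows from \eqref{eq:escape}. We have
\begin{equation*}
y^\eta-y^0=\eta,\qquad\abs{U^\eta-U^0}=\eta,\qquad\abs{K^\eta-K^0}\le\eta,
\end{equation*}
and $\norm{q^\eta-q^0}_{L^2}=\sqrt{m+\eta}-\sqrt m\le\eta/(2\sqrt m)$. This proves \eqref{eq:e2}.

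At time $t$ the vector $q^\eta$ has become $\sqrt{m+\eta}\,(t/2,1)$ on $(-1,0)$ and $\sqrt m\,(0,1)$ on $(0,1)$. Since $K^\eta(0)=\eta$, formula \eqref{eq:flow} gives $y^\eta(t,\xi)=\lambda(t)\eta$ for $\xi\in[0,1]$. Thus the energy measure $\mu_\eta$ of $T_ta_\eta$ consists of an atom of mass $m$ at $\lambda(t)\eta$ and an absolutely continuous part with density at most $4/t^2$.

Suppose that $\rho(T_ta_0,T_ta_\eta)<r<\lambda(t)\eta$ for some $r$. Choose a representative $\bar X$ of $T_ta_\eta$ with $\Delta(S_tX^0,\bar X)<r$. Then $\abs{\bar y}<r$ on $[0,1]$, and therefore
\begin{equation*}
\mu_\eta([-r,r])\ge\bar H(1)-\bar H(0)=\tfrac12\big(\bar K(1)-\bar K(0)\big)\ge m-r.
\end{equation*}
The atom lies outside $[-r,r]$, so the left-hand side is at most $8r/t^2$. It follows that $m<(1+8/t^2)\lambda(t)\eta$, which is false for small $\eta$.
\end{proof}

For a metric $d'$ on $\D$ and $\epsi\ge0$, we set
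\begin{equation*}
\Lip_\epsi(T_t,d')=\sup\Big\{\frac{d'(T_ta,T_tb)}{d'(a,b)}\ \Big|\ a\ne b,\ \En(a)\ge\epsi,\ \En(b)\ge\epsi\Big\}.
\end{equation*}
Thus $\Lip_0$ is the Lipschitz constant on all of $\D$, and Theorem \ref{th:main} gives $\Lip_\epsi(T_s,d_*)\le\Lambda(t,\epsi)$ for $\abs s\le t$.

\begin{theorem}\label{th:opt}
(i) For every $t\in\Real$ we have $\Lip_0(T_t,\rho)=\lambda(t)$ and
\begin{equation*}
\tfrac1{120}\lambda(t)\le\Lip_0(T_t,d_\D)\le120\,\lambda(t).
\end{equation*}
(ii) Let $d'$ be a metric on $\D$ that is Lipschitz equivalent to $d_\D$ on $\D_R$ for some $R>0$. Then there is $c>0$ such that $\Lip_0(T_t,d')\ge c\,t^{3/2}$ for $t\ge1$, and
\begin{equation}\label{eq:opt}
\sup_{0\le s\le t}\Lip_\epsi(T_s,d')\ge c\,\Lambda(t,\epsi)\qquad\text{for all }t\ge0,\ \epsi\ge0.
\end{equation}
\end{theorem}

\begin{proof}
For (i), combine Lemma \ref{lem:example} for $m=1$ with Theorems \ref{th:rho} and \ref{th:equiv}.

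For (ii), let $\kappa=\min\{R/3,1/4\}$ and $s\ge1$. We apply Lemma \ref{lem:example} at time $s$ with $m=\kappa/s\le1/4$. For small $\eta$, the four states $a_0$, $a_\eta$, $T_sa_0$ and $T_sa_\eta$ lie in $\D_R$ by \eqref{eq:e1}, and their energies are at least $2\kappa/s$. By \eqref{eq:e2} and \eqref{eq:e3},
\begin{equation*}
\frac{\rho(T_sa_\eta,T_sa_0)}{\rho(a_\eta,a_0)}\ge2\sqrt m\,\frac{s^2}8=\frac{\sqrt\kappa}4s^{3/2}.
\end{equation*}
Since $d'$ and $\rho$ are Lipschitz equivalent on $\D_R$, there is $c_1>0$ with
\begin{equation}\label{eq:opt1}
\Lip_{2\kappa/s}(T_s,d')\ge c_1s^{3/2}\qquad\text{for all }s\ge1.
\end{equation}
This proves the first claim. Given $t$ and $\epsi$, let $\theta=\min\{t,1/\epsi\}$. If $\kappa\theta\ge1$, we use \eqref{eq:opt1} with $s=\kappa\theta\le t$, noting that $2\kappa/s=2/\theta\ge\epsi$. If $\kappa\theta<1$, then $\Lambda(t,\epsi)\le(1+1/\kappa)^{3/2}$ and we take $s=0$. In both cases \eqref{eq:opt} follows.
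\end{proof}

In particular, the constant solutions cannot be included in Theorem \ref{th:iso}.

\begin{remark}\label{rem:soft}
Topological equivalence would not suffice in (ii). Let $\omega(s)=1+\log(1+\abs s)$, so that $\omega(s+t)\le\omega(s)\omega(t)$. For the metric
\begin{equation*}
\sup_{s\in\Real}\frac{\min\{1,\rho(T_sa,T_sb)\}}{\omega(s)}
\end{equation*}
the Lipschitz constant of $T_t$ is at most $\omega(t)$. This metric lies between $\min\{1,\rho\}$ and $\max\{\lambda(S)\rho,1/\omega(S)\}$ for every $S>0$, so it induces the topology of $\rho$.
\end{remark}

\section{The topology induced by the metrics}\label{sec:top}

We first record what $\rho$ controls in Eulerian variables.

\begin{proposition}\label{prop:euler}
Let $a=(u,\mu)$ and $b=(\bar u,\bar\mu)$ belong to $\D$, and let $\phi\in W^{1,\infty}(\Real)$. Then
\begin{align*}
\norm{u-\bar u}_{L^\infty}&\le\rho(a,b)+\sqrt{\En_-\,\rho(a,b)},\\
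\Big|\int\phi\,d\mu-\int\phi\,d\bar\mu\Big|&\le\big(\En_+\norm{\phi'}_{L^\infty}+2\sqrt{\En_+}\norm\phi_{L^\infty}\big)\rho(a,b).
\end{align*}
\end{proposition}

\begin{proof}
Let $X,\bar X$ be representatives, and assume that $\En(b)=\En_-$. The function $y$ is onto, and
\begin{equation*}
\abs{u(y)-\bar u(y)}\le\abs{U-\bar U}+\abs{\bar u(\bar y)-\bar u(y)}\le\abs{U-\bar U}+\sqrt{\En_-\abs{y-\bar y}}.
\end{equation*}
This gives the first inequality. The second follows from $\int\phi\,d\mu=\int\phi(y)H_\xi\,d\xi$ and \eqref{eq:L1}.
\end{proof}

One necessary and one sufficient condition for convergence in $d_\D$ were given in \cite[Section 5]{BHR}. The next proposition is a characterization. Related comparisons of Eulerian and Lagrangian convergence for the Camassa--Holm system are in \cite{GGH}.

\begin{proposition}\label{prop:top}
Let $a_n=(u_n,\mu_n)$ and $a=(u,\mu)$ belong to $\D$, and put $X_n=L(a_n)$, $X=L(a)$. The following are equivalent:
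\begin{enumerate}
\item[(i)] $\rho(a_n,a)\to0$;
\item[(ii)] $\norm{X_n-X}_{L^\infty}\to0$;
\item[(iii)] $\norm{X_n-X}_B\to0$;
\item[(iv)] $u_n\to u$ uniformly, and $\int\phi\,d\mu_n\to\int\phi\,d\mu$ for all bounded continuous $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic} shows that (iii) implies (i) and that (i) implies (ii). Assume (ii). By \eqref{eq:sphere},
\begin{equation*}
\norm{X_{n,\xi}-X_{*,\xi}}_{L^2}^2=2H_n(\infty)\to2H(\infty)=\norm{X_\xi-X_{*,\xi}}_{L^2}^2.
\end{equation*}
The functions $X_{n,\xi}-X_{*,\xi}$ converge to $X_\xi-X_{*,\xi}$ as distributions, hence weakly in $L^2$. Since the norms converge, the convergence is strong, and (iii) holds.

By Proposition \ref{prop:euler}, (i) implies (iv), because bounded Lipschitz functions suffice to test narrow convergence.

Finally, assume (iv). Fix $\xi$, and take $x_-<y(\xi)<x_+$, where $x_\pm$ are not atoms of $\mu$. By \eqref{eq:L},
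\begin{equation*}
x_-+\mu((-\infty,x_-))<\xi<x_++\mu((-\infty,x_+)).
\end{equation*}
For large $n$ the same holds for $\mu_n$, and then $x_-\le y_n(\xi)\le x_+$. Thus $H_n\to H$ pointwise on $\Real$, and also at $\pm\infty$. These functions are monotone and $H$ is continuous on $[-\infty,\infty]$, so the convergence is uniform. Since $y_n-y=H-H_n$ and
\begin{equation*}
\abs{U_n-U}\le\norm{u_n-u}_{L^\infty}+\sqrt{\En(a)\abs{y_n-y}},
\end{equation*}
we obtain (ii).
\end{proof}

The continuity of $u\mapsto(u,u_x^2\,dx)$ proved in \cite{BHR} can now be strengthened to a Lipschitz bound on bounded subsets of $E$.

\begin{proposition}
For $u,\bar u\in E$, the distance $\rho\big((u,u_x^2\,dx),(\bar u,\bar u_x^2\,dx)\big)$ is at most
\begin{equation*}
\max\big\{\norm{u-\bar u}_{L^\infty},\ \norm{u_x^2-\bar u_x^2}_{L^1},\ \norm{u_x-\bar u_x}_{L^2}\big\}.
\end{equation*}
\end{proposition}

\begin{proof}
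If $u$ and $\bar u$ are Lipschitz, use the representatives with $y=\bar y=\id$, for which $q=(1,u_x)$ and $\bar q=(1,\bar u_x)$. The general case follows by mollification and Proposition \ref{prop:top}.
\end{proof}

\begin{theorem}
The metrics $\rho$, $d_\D$ and $d_*$ on $\D$, and the metric $d_+$ on $\D^+$, are complete. For each of them, convergence is described by Proposition \ref{prop:top}.
\end{theorem}

\begin{proof}
Let $a_n$ be a Cauchy sequence for $\rho$, and put $X_n=L(a_n)$. By Lemma \ref{lem:basic}, $X_n$ converges uniformly to some $X$. The limit lies in $\G_0$, because it is $1$-Lipschitz and the condition $X_\xi\ge0$ means that $X(\xi')-X(\xi)\ge0$ for $\xi'>\xi$. We have to show that $\det X_\xi=0$.

After passing to a subsequence, we can choose representatives $Y_n$ of $a_n$ one after another so that $\hat\Delta(Y_n,Y_{n+1})\le2^{-n}$. Then $Y_n$ converges uniformly to some $Y$, and $\Phi(Y_{n,\xi})$ converges in $L^2_{\rm loc}$. Since $A=\Phi(A)\tr\Phi(A)$, the derivatives $Y_{n,\xi}$ converge in $L^1_{\rm loc}$. Hence $Y$ is locally absolutely continuous and $\det Y_\xi=0$ almost everywhere.

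The function $k=\tr Y$ is nondecreasing, locally absolutely continuous and onto. Passing to the limit in $Y_n=X_n\circ\tr Y_n$ gives $Y=X\circ k$. By the change of variables formula for monotone absolutely continuous functions, $Y_\xi=(X_\xi\circ k)k'$ almost everywhere, and
\begin{equation*}
\int_\Real\sqrt{\det X_\xi}\,d\xi=\int_\Real\sqrt{\det(X_\xi\circ k)}\;k'\,d\xi=\int_\Real\sqrt{\det Y_\xi}\,d\xi=0.
\end{equation*}
Thus $X\in\F_0$, and $\rho(a_n,M(X))\to0$ by Proposition \ref{prop:top}. This settles $\rho$, and $d_\D$ follows by Theorem \ref{th:equiv}.

Next let $a_n$ be a Cauchy sequence for $d_*$. Since $d_*\ge\sigma$, formula \eqref{eq:sigma} shows that $\ell(a_n)$ is bounded. Then $w(a_n)$ is bounded away from zero, so $a_n$ is a Cauchy sequence for $\rho$, and it lies in some $\D_R$. If instead $a_n$ is a Cauchy sequence for $d_+$, then $\pi(a_n)$, $\tau(a_n)$ and $1/\En(a_n)$ are bounded, and the sequence lies in some $\D_R^+$ by \eqref{eq:escape}.

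The sets $\D_R$ and $\D_R^+$ are closed for $\rho$, and on them $d_*$ and $d_+$, respectively, are Lipschitz equivalent to $\rho$. This proves completeness. A sequence that converges for $\rho$ in $\D$, or in $\D^+$, also lies in such a set together with its limit. Hence the metrics have the same convergent sequences.
\end{proof}

\end{document}
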